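\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
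\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill\rule{6pt}{6pt}\bigskip}
\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\newtheorem{co}[thry]{Corollary}
\newtheorem{dt}[thry]{Definition}
\newtheorem{re}[thry]{Remark}

\title{The Kobayashi-Hitchin correspondence\\ preserves virtual fundamental classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

A Kobayashi-Hitchin correspondence gives two descriptions of one moduli space: its points are stable holomorphic objects, and they are also solutions of an equation of Hermite-Einstein type [DK], [Bra], [Mu], [LT]. When the space is singular or too large, each description comes with its own substitute for the fundamental class. Algebraic geometry provides the virtual class of Behrend and Fantechi [BF]. Gauge theory provides Brussee's localized Euler class of a Fredholm section [Br].

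Okonek and Teleman [OT2] conjectured that the two agree:

\medskip
\noindent{\it For a gauge theoretical problem of Fredholm type with algebraic data there is a canonical Behrend-Fantechi class, and the Kobayashi-Hitchin correspondence identifies it with the gauge theoretical class.}
\medskip

They proved this for toric vortices on a curve when the toric quotient is smooth, by embedding the moduli space in a toric fibre bundle. In [OT3] they restated the conjecture for general symplectic factorization problems with additional symmetry. D\"urr, Kabanov and Okonek [DKO] conjectured the corresponding statement for the Seiberg-Witten equations, and reported work of D\"urr and Teleman on the case of smooth moduli spaces. The resulting equality of Poincar\'e and Seiberg-Witten {\it invariants} was established in [DKO] and [CK], by a case by case analysis which does not compare the classes. Woodward [W] constructed algebraic virtual classes for vortices on curves. For stable maps, comparison theorems are due to Li and Tian [LiT] and to Siebert [Si2].

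In this paper we give the conjecture a precise form and prove it. The structure group, the target and the dimension of the base are arbitrary. We allow finite stabilizers, and we assume neither compactness nor quasi-projectivity of the moduli space.

Let $K$ be a closed normal subgroup of a compact Lie group $\hat K$, and let $F$ be a smooth quasi-projective $\hat K^\C$-variety with an invariant K\"ahler metric and a moment map for $K$. Over a smooth projective variety $Y$ these data define vortex equations $m=0$, $s=0$ for pairs $(A,\varphi)$, where $m$ is a moment map and $s=(F_A^{0,2},\dbar_A\varphi)$ (see section 3). Let $\cM^*$ be the moduli space of solutions with finite stabilizer. Every solution has an elliptic deformation complex with cohomology spaces $\HH^j$, and we put
$$e:=\dim_\C\HH^1-\dim_\C\HH^2 .$$
If $\dim Y\ge2$ the equations are in general overdetermined. We say that an open subspace $\cM\subset\cM^*$ is {\it of Fredholm type} if the spaces of 2-cocycles of the deformation complexes extend to a smooth bundle, near $\cM$, in which $s$ takes its values. Then $(m,s)$ is a Fredholm section, and Brussee's construction gives a class $[\cM]^\vir$.

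\begin{thry}\label{A} Let $\cM\subset\cM^*$ be open.
\begin{enumerate}
\item (Fredholm criterion) $\cM$ is of Fredholm type if and only if $e$ is locally constant on $\cM$. This holds if $\HH^3=0$ on $\cM$, hence always if $Y$ is a curve.
\item (algebraic interpretation) In this case the Kobayashi-Hitchin map is an open embedding $\kappa:\cM\to M^\an$, where $M$ is a Deligne-Mumford stack of algebraic pairs. The stack $M$ has a canonical obstruction theory and a canonical Behrend-Fantechi class $[M]^\vir$. Where $\HH^3=0$, this is the class of a perfect obstruction theory.
\end{enumerate}
\end{thry}

\begin{thry}\label{B} (comparison theorem) If $\cM$ is of Fredholm type, then
$$[\cM]^\vir=\kappa^*\,cl\,[M]^\vir\quad\text{in }H^{\rm cl}_{2e}(\cM,\Q).$$
If the stabilizers of the points of $\cM$ are trivial, the equality holds with coefficients in $\Z$.
\end{thry}

The hypothesis on $e$ cannot be weakened, because the index of a Fredholm section is locally constant. Theorem \ref{B} is deduced from a statement in which no differential equation occurs (see Proposition \ref{alg} and Theorem \ref{abs} for the precise version).

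\begin{thry}\label{C} Let $s$ be a holomorphic Fredholm section of a Hilbert bundle over a complex Hilbert orbifold, whose zero space is open in a Deligne-Mumford stack $M$. Then Brussee's class of $s$ is the cycle class of the Behrend-Fantechi class of any perfect obstruction theory on $M$ whose obstruction sheaf is isomorphic to that of $s$.
\end{thry}

In section 5 we deduce the orbifold version of the comparison theorem of [OT2], and the conjecture of [DKO] on virtual classes, with integer coefficients. All our results concern irreducible solutions. We do not treat reducible solutions or the points added in compactifications by bubbling.

The difficulty is that finite dimensional reductions of a holomorphic Fredholm section are smooth globally, but holomorphic only locally. Following Siebert [Si2], we pass from the graph of the reduced section to a cone, which can be computed in local holomorphic models. Siebert then identifies two morphisms to the cotangent complex by an explicit calculation. We avoid this step by showing that both classes are given by {\it one formula, which involves only the moduli space and its obstruction sheaf}. On the algebraic side this is a variant of Siebert's formula [Si3], which needs an embedding in a smooth scheme. Our variant needs none, because we treat the components of the cone separately and blow up the obstruction sheaf on their supports. Similar devices appear in [CL] and [HL]. The idea of regarding $s$ as a section of the bundle of 2-cocycles comes from the treatment of line bundles on surfaces in [OT1].

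\paragraph{Conventions.} Chow groups are those of Kresch [Kr]. Coefficients are rational, and may be taken in $\Z$ throughout if all stabilizers are trivial. The homology of an orbispace is that of its underlying space, and fundamental classes carry the usual weights, the inverse orders of the generic stabilizers. We write $H^{\rm cl}_*(Z)=\varprojlim H^\BM_*(U)$, where $U$ runs through the relatively compact open subsets of $Z$. For compact $Z$ this is ordinary homology.

Algebraic stacks need not be separated. If $Z\subset M^\an$ is open and separated, the cycle map $cl_Z$ sends an integral substack of $M$ to the fundamental class of its part in $Z$. It is compatible with proper push-forward and Chern classes, as in [F, 19.1]. If $M$ is only locally of finite type, a Chow class means a compatible system of classes on its open substacks of finite type. Every $U\Subset Z$ lies in one of these.

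\section{Algebraic virtual classes and obstruction sheaves}

\subsection{Obstruction theories of constant index}

Let $M$ be a Deligne-Mumford stack of finite type over $\C$. An {\it obstruction theory} is a morphism $E\to L_M$ from a perfect complex, whose cone has cohomology only in degrees $\le-2$. It embeds the intrinsic normal cone $\fC_M$ as a closed substack of $h^1/h^0(E^\vee)$ [BF, Theorem 4.5]. Locally $E^\vee=[E_0\to E_1\to E_2\to\cdots]$, and
\begin{equation}\label{index}
\dim h^0(E^\vee|_x)-\dim h^1(E^\vee|_x)=\rk E_0-\rk E_1+\rk\big(E_1|_x\to E_2|_x\big).
\end{equation}
We say that $E$ has {\it constant index} if this function is locally constant. In this case $E_1':=\ker(E_1\to E_2)$ is a subbundle over $M_\red$. Hence $\fE:=h^1/h^0(E^\vee)|_{M_\red}$ is a vector bundle stack, locally equal to $[E_1'/E_0]$. It contains $(\fC_M)_\red$, so the definition of Behrend and Fantechi applies:
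$$[M]^\vir_E:=0^!_{\fE}[\fC_M]\in A_*(M_\red)=A_*(M).$$
The {\it obstruction sheaf} $\Ob(E):=h^1(E^\vee|_{M_\red})$ is locally $\coker(E_0\to E_1')$. Its fibres are the spaces $h^1(E^\vee|_x)$.

If $h^2(E^\vee|_x)=0$, one can take $E_2=0$ near $x$. So if this holds for all $x$, the index is constant, $\tau_{\ge-1}E\to\tau_{\ge-1}L_M$ is a perfect obstruction theory, and $[M]^\vir_E$ is its usual virtual class.

\subsection{A formula for the virtual class}

Embed an \'etale chart of $M$ in a smooth variety $W$, with ideal $I$. The normal cone $C_{M/W}$ is a $T_W$-invariant subcone of $N=\Spec\Sym(I/I^2)$, and $\fC_M$ is locally $[C_{M/W}/T_W]$. Put
$$T^1_x:=\coker(T_xW\to N_x).$$
The complex $[I/I^2\to\Omega_W|_M]$ up to quasi-isomorphism, the spaces $T^1_x$, and the stack $\fC_M$ do not depend on the embedding [BF, section 3]. The proof compares two embeddings through their product, and it applies equally to local embeddings of $M^\an$ in complex manifolds.

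Write $[\fC_M]=\sum n_i[\fC_i]$ with $\fC_i$ integral. The image $M_i$ of $\fC_i$ is a closed integral substack of $M$. Given a coherent sheaf $\cF$ on $M_\red$, we make the following constructions.

\medskip\noindent
1. Choose a dense open $M_i^\circ\subset M_i$ on which the restrictions of $\cF$ and $\Omega_M$ to $M_i$ are locally free, and on which $\dim T^1_x$ is constant. The $T^1_x$ form a vector bundle over $M_i^\circ$. Over $M_i^\circ$ the stack $\fC_i$ is the preimage of an integral cone $\Gamma_i^\circ$ in this bundle.

\medskip\noindent
2. Let $S_i$ be the closure of $M_i^\circ$ in the Grassmannian of quotients of $\cF|_{M_i}$ of the generic rank. The morphism $p_i:S_i\to M_i$ is projective and birational. The quotient $Q_i$ of $p_i^*\cF$ by its torsion is locally free.

\medskip\noindent
3. Put $\cK_i:=h^{-1}(Lp_i^*L_M)$. Locally
$$\cK_i=\ker\big(p_i^*(I/I^2)\to p_i^*\Omega_W\big).$$
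Over $M_i^\circ$ the linear space $\Spec\Sym\cK_i$ is the bundle $T^1$. Let $\Gamma_i$ be the closure of $\Gamma_i^\circ$ in $\Spec\Sym\cK_i$, let $\bar\Gamma_i=P(\Gamma_i\oplus1)$ be its projective completion, and let $\pi_i:\bar\Gamma_i\to M$ be the projection.

\begin{dt} We put
$$\langle M,\cF\rangle:=\sum_i n_i\,\pi_{i*}\big(c_{\rm top}(Q_i\otimes\cO(1))\cap[\bar\Gamma_i]\big)\in A_*(M).$$
\end{dt}

This class depends only on $M$ and the isomorphism class of $\cF$. Suppose that $\Gamma_i$ is embedded as a closed subcone in the bundle $Q_i$, in any way. The tautological section of $Q_i$ over $\Gamma_i$ extends to a section of $Q_i\otimes\cO(1)$ over $\bar\Gamma_i$ with no zeros at infinity. Therefore
\begin{equation}\label{gysin}
p_{i*}\,0^!_{Q_i}[\Gamma_i]=\pi_{i*}\big(c_{\rm top}(Q_i\otimes\cO(1))\cap[\bar\Gamma_i]\big).
\end{equation}
For the same reason (\ref{gysin}) holds in Borel-Moore homology for an analytic embedding, with $0^!_{Q_i}$ replaced by the cap product with the Thom class $\theta_{Q_i}$.

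\begin{pr}\label{alg} For every obstruction theory $E$ of constant index one has $[M]^\vir_E=\langle M,\Ob(E)\rangle$.
\end{pr}

\pf Take $\cF=\Ob(E)$. On $S_i$ we have
$$h^{-1}(Lp_i^*E)=\ker(p_i^*E_1'^\vee\to p_i^*E_0^\vee)=\mathcal Hom(p_i^*\cF,\cO_{S_i})=Q_i^\vee .$$
The cone of $Lp_i^*E\to Lp_i^*L_M$ still has cohomology only in degrees $\le-2$. Hence $Q_i^\vee\to\cK_i$ is surjective, and $\Gamma_i$ is a closed subcone of $Q_i$.

The natural morphism $p_i^*\fE\to Q_i$ is locally a product with a vector bundle stack. So the preimage $\tilde\fC_i$ of $\Gamma_i$ is integral. It coincides with $\fC_i$ over $M_i^\circ$, and therefore $[\tilde\fC_i]$ pushes forward to $[\fC_i]$.

The class $[\Gamma_i]$ is the flat pull-back of $0^!_{Q_i}[\Gamma_i]$, hence so is $[\tilde\fC_i]$. Flat pull-back commutes with projective push-forward, and its inverse on $\fE$ is $0^!_\fE$ [Kr, Theorem 2.1.12]. Thus $0^!_\fE[\fC_i]=p_{i*}0^!_{Q_i}[\Gamma_i]$, and we conclude by (\ref{gysin}). \qed

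\section{Holomorphic sections of Fredholm type}

\subsection{Envelopes and finite dimensional reductions}

By a Hilbert orbifold we mean the quotient of a separable Hilbert manifold by a smooth action of a compact Lie group with finite stabilizers. Let $s$ be a smooth section of a complex Hilbert bundle $\cH$ over such an orbifold $\cB$, and let $Z$ be a locally closed subset of its zero locus. Suppose that we are given closed complex subspaces $\cE_z\subset\cH_z$, $z\in Z$, invariant under the stabilizers.

An {\it envelope} is a smooth complex subbundle $\cE\subset\cH$ over a neighbourhood of $Z$ which contains $s$ and has the given fibres over $Z$. A {\it local envelope} is such a subbundle over a uniformizing chart; it need not be invariant.

\begin{lm}\label{env} If local envelopes exist near all points of $Z$, then an envelope exists. Any two (local) envelopes are isomorphic near their common part of $Z$, by an isomorphism which preserves $s$ and is the identity over $Z$.
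\end{lm}

\pf Fix a Hermitian metric on $\cH$. Take the orthogonal projectors onto local envelopes, average them over the local groups, and glue them with a partition of unity. We get a self-adjoint endomorphism $\Pi$ with $\Pi s=s$, which at $z\in Z$ is the orthogonal projector onto $\cE_z$. Near $Z$ its spectrum avoids $\frac12$, and the spectral subbundle for $(\frac12,\infty)$ is an envelope. For the second statement, project one envelope orthogonally onto the other. \qed

From now on $\cB$ is a complex Hilbert orbifold, $\cH$ and $s$ are holomorphic, and $Z=Z(s)$.

\begin{dt} The section $s$, with the subspaces $\cE_z$, is of Fredholm type of index $d$ if every point of $Z$ has a holomorphic local envelope in which $s$ is a Fredholm section of complex index $d$.
\end{dt}

A holomorphic Fredholm section is the special case $\cE_z=\cH_z$. The zero locus $Z$ is a finite dimensional complex orbispace: a morphism $T\to Z$ is a holomorphic map $T\to\cB$ under which $s$ pulls back to zero. The $\cE_z$ form a holomorphic bundle over $Z_\red$, and we define a sheaf on $Z_\red$ by
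$$\Ob(s):=\coker\big(ds:\cO(T_\cB|_{Z_\red})\to\cO(\cE|_{Z_\red})\big).$$

We recall the definition of the virtual class. Fix an envelope $\cE$ and an open subset $U\Subset Z$. There are a smooth complex vector bundle $O$ of finite rank $r$ and a smooth complex linear morphism $\tau:O\to\cE$ with
$$\im d_zs+\tau(O_z)=\cE_z\quad\text{for all }z\in\bar U.$$
Indeed, every representation of a stabilizer occurs in a representation of the ambient compact group. So $(O,\tau)$ exists near each point, and we cut off and take a finite direct sum.

Near the zero section over $U$, the set
$$V:=\{(b,o)\in O\mid s(b)=\tau(b)o\}$$
is an orbifold of real dimension $2(d+r)$. Its tangent spaces along $U$ are complex, which orients $V$ after shrinking. The section $\sigma(b,o)=o$ of $O|_V$ has zero locus $U$. The class $[Z]^\vir_s\in H^{\rm cl}_{2d}(Z)$ is defined by
$$[Z]^\vir_s|_U=\sigma^*\theta_O\cap[V]\in H^\BM_{2d}(U).$$
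It does not depend on the {\it reduction} $(O,\tau)$; see [Br], and [Si1, Theorem 1.21], [CMS] for orbifolds. By Lemma \ref{env} it does not depend on the envelope either.

\subsection{Local holomorphic models}

Fix $p\in U$ and work in a uniformizing chart $B$ around $p$. By Lemma \ref{env} we can identify $\cE$ with a holomorphic local envelope, which we trivialize holomorphically. We trivialize $O$ smoothly. Then $s:B\to H$ is a holomorphic Fredholm map to a Hilbert space, and $\tau:B\to{\rm Hom}(\C^r,H)$ is smooth. Put
$$\tau_0:=\tau(p),\qquad W:=\{(b,o)\mid s(b)=\tau_0o\},\qquad f(b,o):=o .$$
Near $(p,0)$ the set $W$ is a complex manifold, and $Z=Z(f)$ as complex spaces. We call $(W,f)$ a {\it local model}.

The map $(ds,-\tau_0)$ is a holomorphic bundle epimorphism with kernel $T_W$. Hence $\tau_0$ induces an isomorphism $\coker(df)\simeq\Ob(s)$ over $Z_\red$. In particular $\Ob(s)$ is coherent, with fibres $\cE_z/\im d_zs$.

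\begin{lm}\label{loc} Near $p$ there are an orientation preserving diffeomorphism $\chi:V\to W$ which is the identity on $Z$, and a smooth map $g:V\to{\rm GL}(r,\C)$, such that
$$f\circ\chi=g\,\sigma,\qquad \tau_0\,g(z)\equiv\tau(z)\mod\im d_zs\quad(z\in Z).$$
\end{lm}

\pf The map $S(b,o)=s(b)-\tau_0o$ is a holomorphic submersion at $(p,0)$. So there are holomorphic coordinates $(w,v)\in W\times H$ on $B\times\C^r$ in which $S=v$ and $W=\{v=0\}$. Let $\chi$ be the restriction to $V$ of the projection $(w,v)\mapsto w$. At $(p,0)$ the manifolds $V$ and $W$ have the same tangent space, and $d\chi$ is the identity.

By Taylor's formula $o=f(w)+\alpha(w,v)v$, where $\alpha$ is holomorphic with values in ${\rm Hom}(H,\C^r)$. On $V$ we have $v=(\tau-\tau_0)o$. Hence $f\circ\chi=g\sigma$ with
$$g:=1-\alpha\circ(\tau-\tau_0),\qquad g(p)=1.$$
Differentiating $s(b)-\tau_0o=v$ with respect to $v$ at $z\in Z$ gives $\tau_0\alpha\equiv-{\rm id}_H$ modulo $\im d_zs$. Therefore $\tau_0g\equiv\tau_0+(\tau-\tau_0)=\tau$. \qed

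The next lemma is a version of Siebert's cone construction [Si2].

\begin{lm}\label{cone} Put $n=d+r$. There are a closed subset $C\subset O|_U$ and a class $[C]\in H^\BM_{2n}(C)$ with the following properties.
\begin{enumerate}
\item In every local model, $g$ identifies $C$ with the normal cone $C_{Z/W}\subset Z\times\C^r$, and $[C]$ with its fundamental cycle.
\item $[Z]^\vir_s|_U=\theta_O\cap[C]$.
\end{enumerate}
\end{lm}

\pf Let $\cD$ be the closure of $\{(t,t^{-1}\sigma(v))\mid t\in\C^*,\,v\in V\}$ in $\C\times O|_V$, and let $C$ be its fibre over $t=0$. In a local model $(\chi,g)$ identifies $\cD$ with the closure of $\{(t,w,t^{-1}f(w))\}$. This is the space of the deformation to the normal cone, in which the divisor $t=0$ is $C_{Z/W}$ [F, Remark 5.1.1].

In particular $C$ has real dimension $2n$. So the fundamental class of $\cD\setminus C\simeq\C^*\times V$ extends uniquely to a class $[\cD]\in H^\BM_{2n+2}(\cD)$. For $t\in\C$ let $u_t\in H^2(\C,\C\setminus\{t\})$ be the orientation class, and put $[C]:=u_0\cap[\cD]$. In a local model this is the cycle of the divisor $t=0$, which proves 1.

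The space $\cD$ meets the zero section in $\C\times U$, so $\theta_O\cap[\cD]\in H^\BM_{2d+2}(\C\times U)$. The cap product with $u_t$ is the K\"unneth isomorphism onto $H^\BM_{2d}(U)$, whatever $t$ is. For $t=1$ we obtain $\sigma^*\theta_O\cap[V]$, and for $t=0$ we obtain $\theta_O\cap[C]$. \qed

\subsection{The formula for Brussee's class}

\begin{thry}\label{abs} Let $s$ be a holomorphic section of Fredholm type. Suppose that $Z=Z(s)$ is identified, as a complex orbispace, with an open subspace of $M^\an$, where $M$ is a Deligne-Mumford stack locally of finite type. Let $\cF$ be a coherent sheaf on $M_\red$, and let $\vartheta:\cF^\an|_{Z_\red}\to\Ob(s)$ be a morphism which is bijective on all fibres. Then
$$[Z]^\vir_s=cl_Z\langle M,\cF\rangle .$$
\end{thry}

\pf Fix $U\Subset Z$ and a reduction $(O,\tau)$. We may assume that $M$ is of finite type. We use the notation of section 1.2 for the analytifications of the objects constructed there, restricted over $U$.

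\medskip\noindent
{\it Step 1. An epimorphism $\varrho_i:p_i^*O\to Q_i$.} By Nakayama's lemma $\vartheta$ is surjective. Over $M_i^\circ$ the morphism $p_i^*\vartheta$ is a fibrewise bijection of sheaves of constant rank on a reduced space, hence an isomorphism. So $Q_i$ is also the quotient of $p_i^*\Ob(s)$ by its torsion. At a point of $S_i$ over $z$, let $\varrho_i$ be the composition
$$O_z\stackrel{\tau}{\longrightarrow}\cE_z\longrightarrow\Ob(s)|_z\longrightarrow Q_i .$$
By Lemma \ref{loc}, in a local model $g$ identifies $\varrho_i$ with the holomorphic epimorphism $\cO^r\to p_i^*\coker(df)\to Q_i$. Thus $\varrho_i$ is a continuous epimorphism of complex vector bundles.

\medskip\noindent
{\it Step 2. An embedding $\Gamma_i\subset Q_i$.} In a local model, $Q_i^\vee$ is the kernel of the transpose of $df$ on $S_i$. This transpose is the composition
$$\cO_{S_i}^r\stackrel{f}{\longrightarrow}p_i^*(I/I^2)\longrightarrow p_i^*\Omega_W ,$$
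whose first arrow is surjective. We get an epimorphism $Q_i^\vee\to\cK_i$, hence a closed embedding of cones $\Gamma_i\to Q_i$. Over $z\in M_i^\circ$ it is induced by
$$T^1_z\longrightarrow\Ob(s)|_z,\qquad \ell\longmapsto\tau_0\,\ell(f)\quad\big(\ell\in N_z=(I\otimes\C(z))^*\big).$$

This map does not depend on the model. To see this, take any local embedding $Z\subset W'$ with ideal $I'$, and any holomorphic extension $\iota:W'\to\cB$ of the inclusion of $Z$. The section $\iota^*s$ vanishes modulo $I'$, so $\ell(\iota^*s)\in\cH_z$ is defined for $\ell\in(I'\otimes\C(z))^*$. If we change $\iota$, or change $\ell$ by an element coming from $T_zW'$, this vector changes by an element of $\im d_zs$. The resulting map $T^1_z\to\cH_z/\im d_zs$ is compatible with morphisms of embeddings, hence is intrinsic. For a local model and the projection $\iota:W\to B$ one has $\iota^*s=\tau_0f$, so it is the map above.

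Since $\Gamma_i$ is reduced and its part over $M_i^\circ$ is dense, the local embeddings glue to a closed embedding of cones $\Gamma_i\subset Q_i$.

\medskip\noindent
{\it Step 3. Decomposition of $[C]$.} Put $\tilde C_i:=\varrho_i^{-1}(\Gamma_i)\subset p_i^*O$. This is an affine bundle over $\Gamma_i$, so $[\Gamma_i]$ pulls back to a class $[\tilde C_i]$. The projection $\tilde p_i:\tilde C_i\to O|_U$ is proper. We claim that its image lies in $C$ and that
\begin{equation}\label{dec}
[C]=\sum_in_i\,\tilde p_{i*}[\tilde C_i]\quad\text{in }H^\BM_{2n}(C).
\end{equation}
Borel-Moore classes of top degree are determined locally, so we may check this in a local model. There $[C]=\sum n_i[C_i]$, where $C_i$ is the reduced union of the components of $C_{Z/W}$ lying over $\fC_i$. By Step 1, $\tilde C_i$ is a reduced analytic space. The parts of $C_i$ and of $\tilde C_i$ over $M_i^\circ$ are dense. By Step 2 they are equal, both being the preimage in $\C^r$ of $\Gamma_i^\circ\subset T^1\subset\coker(df)$. So $\tilde p_i$ maps $\tilde C_i$ bimeromorphically onto $C_i$, which proves (\ref{dec}).

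\medskip\noindent
{\it Step 4. Conclusion.} Split $p_i^*O\simeq Q_i\oplus\ker\varrho_i$ continuously. The Thom isomorphism for $\ker\varrho_i$ gives $\theta_O\cap[\tilde C_i]=\theta_{Q_i}\cap[\Gamma_i]$. By Lemma \ref{cone}, (\ref{dec}) and the projection formula,
$$[Z]^\vir_s|_U=\sum_in_i\,p_{i*}\big(\theta_{Q_i}\cap[\Gamma_i]\big).$$
By the topological version of (\ref{gysin}), the right hand side is $cl_U\langle M,\cF\rangle$. \qed

Together with Proposition \ref{alg} this proves Theorem \ref{C}.

\begin{re} If $Z=M^\an$ with $M$ proper, then $\Ob(s)$ is algebraic by GAGA. So Brussee's class has the canonical lift $\langle M,\Ob(s)\rangle$ to the Chow group of $M$, even if no algebraic obstruction theory has been given.
\end{re}

\section{Moduli spaces of vortices}

\subsection{The equations and their deformation complex}

Let $\hat K$ be a compact Lie group with an invariant inner product on its Lie algebra, $K$ a closed normal subgroup, and $K_0=\hat K/K$. Let $\hat G$, $G$, $G_0$ be the complexifications. Let $F$ be a smooth quasi-projective variety with an algebraic $\hat G$-action, a $\hat K$-invariant K\"ahler metric, and a $\hat K$-equivariant moment map $\mu:F\to\mathfrak k$. We denote infinitesimal actions by $u\mapsto u^\#$, and normalize $\mu$ by $\langle d\mu(v),u\rangle=\langle Ju^\#,v\rangle$.

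Let $Y$ be a connected smooth projective variety with a K\"ahler metric. We fix a $\hat K$-bundle $\hat P$ on $Y$, a connection $A_0$ on $P_0=\hat P/K$ with $F_{A_0}^{0,2}=0$, and a smooth function $\mathfrak t$ on $Y$ with values in the $\hat K$-invariant part of $\mathfrak k$. By GAGA, $A_0$ defines an algebraic $G_0$-bundle $\cP_0$.

The configuration space $\cA$ consists of the pairs $(A,\varphi)$, where $A$ is a connection on $\hat P$ inducing $A_0$, and $\varphi$ is a section of $\hat P\times_{\hat K}F$. The gauge group is $\cG=\Gamma(\hat P\times_{\hat K}K)$, and $\cG^\C=\Gamma(\hat P\times_{\hat K}G)$. We complete $\cA$ in $L^2_k$ and the groups in $L^2_{k+1}$, with $k\gg0$. The vortex equations are
$$s(A,\varphi):=(F_A^{0,2},\dbar_A\varphi)=0,\qquad m(A,\varphi):={\rm pr}_{\mathfrak k}\Lambda F_A+\mu(\varphi)-\mathfrak t=0 .$$
For $\dim Y=1$ this is the setting of [OT1], [OT3].

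Let $\cA^*\subset\cA$ be the locus of finite stabilizers, $\cB^*=\cA^*/\cG$, and let $\cM^*\subset\cB^*$ be the space of solutions. Evaluation at a base point, $\cG\to K$, is injective on stabilizers. So $\cB^*$ is the quotient of $(\cA^*\times K)/\cG$ by $K$, and is a Hilbert orbifold in our sense. By Coulomb gauge and elliptic regularity, every vortex is $\cG$-equivalent to a smooth one, and every zero of $s$ is $\cG^\C$-equivalent to a smooth one.

Let $(A,\varphi)$ be a smooth zero of $s$. The bundle $\mathfrak g_P=\hat P\times_{\hat K}\mathfrak g$ and the pull-back $T_\varphi$ of the vertical tangent bundle are holomorphic. The infinitesimal action defines a complex $\cC=[\mathfrak g_P\to T_\varphi]$ in degrees $0$ and $1$. The {\it deformation complex} is its Dolbeault complex
$$\mathsf A^j=A^{0,j}(\mathfrak g_P)\oplus A^{0,j-1}(T_\varphi),\qquad D^j(u,v)=\big(\dbar u,\ \dbar v-(-1)^ju^\#\big).$$
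It is elliptic, with cohomology $\HH^j=\HH^j(Y,\cC)$. We complete $\mathsf A^j$ in $L^2_{k+1-j}$.

Choose local fibrewise holomorphic coordinates on $\hat P\times_{\hat K}F$ with values in $T_\varphi$, centred at $\varphi$ and with vertical differential the identity along $\varphi$. Glue them with a partition of unity on $Y$. This identifies a neighbourhood of $(A,\varphi)$ in $\cA$ with a neighbourhood of $0$ in $\mathsf A^1$. These charts make $\cA$ a complex Hilbert manifold on which $\cG^\C$ acts holomorphically. The map $s$ is an equivariant holomorphic section of a bundle $\cH$, which is trivialized in our chart with fibre $\mathsf A^2$. At a zero of $s$, the infinitesimal action is $-D^0$ and the differential of $s$ is $D^1$.

If $\HH^0=0$, let $\Sigma$ be a small ball in a closed complement of $\im D^0$. By the inverse function theorem, $(u,x)\mapsto e^ux$ is biholomorphic near the origin of $\mathsf A^0\times\Sigma$. We call $\Sigma$ a {\it slice}. The set of pairs $(\gamma,x)\in\cG^\C\times\Sigma$ such that $\gamma x$ lies in a second slice is a complex manifold, \'etale over both slices. So the slices form an \'etale holomorphic atlas for an open part of the quotient stack $[\cA/\cG^\C]$.

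\begin{lm}\label{kur} Near a smooth zero of $s$ with $\HH^0=0$ there is a holomorphic subbundle $\cE'\subset\cH$ containing $s$, such that $s|_\Sigma$ is a Fredholm section of $\cE'$. At every nearby zero $x\in\Sigma$ one has
$$\ker D^2_x\subset\cE'_x,\qquad\dim(\cE'_x/\ker D^2_x)=e(x)-e(0).$$
\end{lm}

\pf Write $x=(a,\xi)$ in the chart. In a local holomorphic frame of $T_\varphi$, with fibre coordinates $w$, the second component of $s(x)$ is
$$v=\dbar\xi+X_a(y,\xi).$$
Here $X_a(y,w)$ is a $(0,1)$-form on $Y$ which is holomorphic in $w$ and affine in $a$. Let $X'_a$ be its derivative with respect to $w$. Differentiating, we find
$$\dbar v+X_a'\wedge v=\dbar_YX_a+X'_a\wedge X_a=(F^{0,2}_{A+a})^\# .$$
The first equality holds because the terms containing $\dbar\xi$ cancel. The middle term is the curvature of $\dbar+X_a$. It is invariant under fibrewise holomorphic changes of coordinates, and in a trivialization of $\hat P^\C$ it is the right hand side.

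Define $D^2_x:\mathsf A^2\to\mathsf A^3$ by
$$D^2_x(u,v)=\big(\dbar_{A+a}u,\ \dbar v+X_a'\wedge v-u^\#\big),$$
with $X'_a$ and $u^\#$ evaluated at $\xi$. This operator does not depend on the frame and is holomorphic in $x$. At a zero of $s$ it is the differential of the deformation complex. By the formula above and the Bianchi identity, $D^2_xs(x)=0$ for all $x$.

Let $\varpi$ be a bounded projector of $\mathsf A^3$ onto the closed subspace $\im D^2_0$. For small $x$ the operator $\varpi D^2_x:\mathsf A^2\to\im D^2_0$ is surjective. So $\cE'_x:=\ker(\varpi D_x^2)$ defines a holomorphic subbundle containing $s$, and $\cE'_0=\ker D_0^2$.

At a zero $x\in\Sigma$, the differential $T_x\Sigma\to\cE'_x$ of $s$ has kernel $\HH^1_x$ and image $\im D^1_x$. It is therefore Fredholm, of index $e(x)-\dim(\cE'_x/\ker D_x^2)$. The index is locally constant, and equals $e(0)$ at $x=0$. \qed

\subsection{The gauge theoretical class}

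\begin{lm}\label{kh} At every point of $\cM^*$ one has $\HH^0=0$, and $m$ is a submersion. A neighbourhood $\cN$ of $\cM^*$ in $(m^{-1}(0)\cap\cA^*)/\cG$ is a complex Hilbert orbifold, which is openly embedded in $[\cA/\cG^\C]$.
\end{lm}

\pf This is the elementary half of the Kobayashi-Hitchin correspondence (compare [Mu], [LT]). By the K\"ahler identities,
$$\langle dm(v),u\rangle_{L^2}=\langle Ju^\#,v\rangle_{L^2}\qquad(u\in{\rm Lie}\,\cG).$$
So $u\mapsto dm(Ju^\#)$ is a self-adjoint operator of Laplace type, with quadratic form $\|u^\#\|^2$. At a point of $\cA^*$ it is invertible. Hence $m$ is a submersion there, and $T\cA=\ker dm\oplus J({\rm Lie}\,\cG)^\#$.

At a zero of $m$ we have $dm(u^\#)=0$ by equivariance. If $u^\#+Jv^\#=0$ with $u,v\in{\rm Lie}\,\cG$, applying $dm$ gives $v=0$, and then $u=0$. Thus $\HH^0=0$, and
$$\ker dm/({\rm Lie}\,\cG)^\#\simeq T\cA/\im D^0 .$$
It follows that a local $\cG$-slice in $m^{-1}(0)$ projects diffeomorphically onto a slice $\Sigma$. These are the holomorphic charts of $\cN$.

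Finally let $x\in\cA^*$ and $\gamma x$ be zeros of $m$, with $\gamma\in\cG^\C$. Write $\gamma=\gamma_0e^{iu}$ with $\gamma_0\in\cG$ and $u\in{\rm Lie}\,\cG$. The function $t\mapsto\langle m(e^{itu}x),u\rangle$ vanishes at $0$ and $1$, and its derivative is $\|u^\#\|^2$. Hence $u=0$ and $\gamma\in\cG$. So the \'etale map $\cN\to[\cA/\cG^\C]$ is injective on points and bijective on stabilizers. \qed

\begin{dt} An open subspace $\cM\subset\cM^*$ is of Fredholm type if the subspaces $\cE_z=\ker D^2_z$, $z\in\cM$, admit an envelope $\cE$ for $s$ over a neighbourhood of $\cM$ in $\cB^*$.
\end{dt}

In this case $(m,s)$ is a Fredholm section of the sum of $\cE$ and the bundle with fibre $L^2_{k-1}(\hat P\times_{\hat K}\mathfrak k)$. Its differential has kernel $\HH^1$ and cokernel $\HH^2$. We denote its virtual class, for the complex orientation, by $[\cM]^\vir$. If $Y$ is a curve, then $\cE=\cH$ and this is the class used in [OT1], [OT2].

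\begin{pr}\label{fred} $\cM$ is of Fredholm type if and only if $e$ is locally constant on $\cM$. In this case, after shrinking $\cN$ around $\cM$, the section $s|_\cN$ is holomorphic of Fredholm type with zero locus $\cM$, and $[\cM]^\vir=[\cM]^\vir_{s|_\cN}$.
\end{pr}

\pf The condition is necessary, since $2e$ is the real index of $(m,s)$. If it holds, the bundles $\cE'$ of Lemma \ref{kur} are local envelopes, and they are holomorphic on the charts of $\cN$. (At a zero which is close to $0$ but not in $\Sigma$, the equality $\cE'_x=\ker D^2_x$ follows from the same index computation on a parallel slice.) Lemma \ref{env} then gives an envelope.

Since $m$ is a submersion, a reduction $(O,\tau)$ of $s|_\cN$, extended to a neighbourhood in $\cB^*$, is a reduction of $(m,s)$ with the same oriented triple $(V,O,\sigma)$. \qed

\section{Algebraic description of the moduli spaces}

Let $\fM$ be the stack whose $T$-points are the triples $(\cP,\lambda,\Phi)$. Here $\cP$ is a $\hat G$-bundle on $T\times Y$, $\lambda$ is an isomorphism from $\cP/G$ to the pull-back of $\cP_0$, and $\Phi:\cP\to F$ is an equivariant morphism. Thus $\fM$ is the fibre over $\cP_0$ of
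$${\rm Map}(Y,[F/\hat G])\longrightarrow{\rm Map}(Y,BG_0).$$
The universal triple defines a complex $\cC=[\mathfrak g_\cP\to T_\Phi]$ on $\fM\times Y$. Let $\pi$ be the projection to $\fM$.

We use two general results. First, the derived stack of maps from $Y$ to a smooth algebraic stack $\mathfrak X$ of finite type with affine diagonal is algebraic and locally of finite presentation, with tangent complex $R\pi_*{\rm ev}^*T_{\mathfrak X}$ [HLP, section 5.1]. Second, the restriction of the cotangent complex of a derived Deligne-Mumford stack to its truncation is an obstruction theory [STV, Proposition 1.2].

Let $\fM^s\subset\fM$ be the open substack on which $\HH^0=0$ and $(\cP,\lambda)$ has the differentiable type of $\hat P^\C\to P_0^\C$. By these results it is a Deligne-Mumford stack, locally of finite type, with a canonical obstruction theory
$$E=(R\pi_*\cC[1])^\vee\longrightarrow L_{\fM^s},\qquad h^j(E^\vee|_x)=\HH^{j+1}_x .$$

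On the gauge theoretical side, let $\fZ$ be the quotient stack by $\cG^\C$ of the part of the zero space of $s$ where $\HH^0=0$. By Lemma \ref{kur} it has an \'etale atlas of finite dimensional complex spaces $Z(s|_\Sigma)$. The multiplicities $n_i$ depend on the non-reduced structure, so we must compare $\fM^s$ and $\fZ$ as stacks.

\begin{pr}\label{iso} There is a canonical isomorphism $(\fM^s)^\an\simeq\fZ$.
\end{pr}

\pf We first construct the morphism. Let $(\cP,\lambda,\Phi)$ be a family over a germ $(T,0)$ of complex space. Identify $\hat P^\C$ with $\cP|_{\{0\}\times Y}$ differentiably, compatibly with $\lambda$, and give it the induced holomorphic structure. There is a finite open cover $(Y_a)$ of $Y$ such that this identification extends to holomorphic isomorphisms $\psi_a:T\times\hat P^\C\to\cP$ over $T\times Y_a$, compatible with $\lambda$.

Let $(\rho_a)$ be a subordinate partition of unity. By the implicit function theorem, the equation
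$$\sum_a\rho_a\log(\psi_a^{-1}\psi)=0$$
has a unique solution $\psi$ which is the given identification over $0$. It is an isomorphism $T\times\hat P^\C\to\cP$ which is holomorphic in the $T$-direction and smooth in the $Y$-direction. Transporting $\Phi$ and the relative $\dbar$-operator by $\psi$, we obtain a holomorphic map $T\to\cA$ which annihilates $s$. Two isomorphisms $\psi$ with these regularity properties differ by a holomorphic map $T\to\cG^\C$. This defines a morphism $(\fM^s)^\an\to\fZ$.

Both stacks have \'etale atlases of finite dimensional complex spaces, and a holomorphic map which is an isomorphism on completed local rings is a local isomorphism. So it suffices to show that our morphism is an equivalence over every local Artinian $\C$-algebra $R$.

By GAGA on $\Spec R\times Y$, algebraic and holomorphic triples over $R$ form equivalent groupoids. Consider an $R$-point of $Z(s)$. In a local trivialization of $\hat P^\C$ lifting a holomorphic trivialization of $\cP_0$, its semiconnection is $\dbar+a$. Here $a$ is an $L^2_k$-form with values in $\mathfrak g\otimes R$, and $\dbar a+\frac12[a,a]=0$.

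We claim that, locally on $Y$, a gauge transformation of class $L^2_{k+1}$ with values in $G(R)$ takes $a$ to $0$. For $R=\C$ this follows from regularity and the Koszul-Malgrange integrability theorem [KM]. By induction on the length of $R$, we may then assume that $a$ has values in $\mathfrak g\otimes\mathfrak a$, where $\mathfrak a$ is a proper ideal of length one. In this case $\dbar a=0$. So locally $a=\dbar u$ with $u\in L^2_{k+1}$ taking values in $\mathfrak g\otimes\mathfrak a$, and $\exp(u)$ takes $a$ to $0$.

In the trivializations so obtained, the transition functions and the section satisfy the Cauchy-Riemann equations. They are therefore holomorphic maps to $\hat G(R)$ and to the manifold $F(R)$, and they define a holomorphic triple over $R$ which maps to the given point. For the same reason, the gauge equivalences between two $R$-points are exactly the holomorphic isomorphisms between the corresponding triples. \qed

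Together with Lemma \ref{kh}, this gives an open embedding of complex orbispaces
$$\kappa:\cM^*\longrightarrow(\fM^s)^\an .$$
It is the Kobayashi-Hitchin map. The universal Kobayashi-Hitchin correspondence [Mu], [LT] describes its image by a stability condition, but we shall not need this description.

Let $M\subset\fM^s$ be the Zariski open substack on which $e$ is locally constant. On $M$ the obstruction theory $E$ has constant index $e$, and we put $[M]^\vir:=[M]^\vir_E$.

\medskip\noindent
{\bf Proof of Theorem \ref{A}: } The criterion is Proposition \ref{fred}. By (\ref{index}), local constancy of $e$ at a point means that certain minors vanish on the germ of $\fM^s_\red$. This condition is the same for the Zariski and for the analytic topology. So $\cM$ is of Fredholm type if and only if $\kappa(\cM)\subset M^\an$. The statements about $\HH^3$ follow from the last paragraph of section 1.1. \qed

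\begin{pr}\label{ob} Let $\cM$ be of Fredholm type. Over $\cM_\red$ there is a morphism $\vartheta:\kappa^*\Ob(E)^\an\to\Ob(s|_\cN)$ which is bijective on all fibres.
\end{pr}

\pf Fix a finite affine cover $(Y_a)$ of $Y$ and a subordinate smooth partition of unity $(\rho_a)$. Let $T$ be an affine \'etale chart of $M_\red$. Then $\Ob(E)(T)=\HH^2(T\times Y,\cC)$ is computed by the total \v Cech complex of the cover $(T\times Y_a)$. With the usual signs, the formula
$$c\longmapsto\sum_{a_0,\dots,a_j}\rho_{a_0}\,\dbar\rho_{a_1}\wedge\dots\wedge\dbar\rho_{a_j}\ c_{a_0\dots a_j}$$
defines an $\cO(T)$-linear cochain map from this complex to the complex of relative Dolbeault forms which depend holomorphically on the point of $T^\an$. It is functorial in $T$.

By the construction of Proposition \ref{iso}, relative forms of total degree $1$ and $2$ are holomorphic sections of the pull-backs of $T_\cA$ and $\cH$, and the differential between them is $ds$. So a cocycle of degree 2 is mapped to a holomorphic section of $\cE$. A coboundary is mapped to the image under $ds$ of a holomorphic section of $T_\cA$, and $ds$ factors through $T_\cA/\im D^0=T_\cN$. This defines $\vartheta$.

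The fibre of $\Ob(E)$ at $x$ is $\HH^2(Y,\cC_x)$, by section 1.1. On it $\vartheta$ is the composition of the GAGA and Dolbeault isomorphisms onto $\ker D^2_x/\im D^1_x$. \qed

\section{Comparing the two classes}

\subsection{The comparison theorem}

{\bf Proof of Theorem \ref{B}: } We may assume that $\cM$ is connected, so that $e$ is constant. By Proposition \ref{ob}, Theorem \ref{abs} applies to $s|_\cN$ and $\cF=\Ob(E)$. Using also Propositions \ref{fred} and \ref{alg}, we get
$$[\cM]^\vir=[\cM]^\vir_{s|_\cN}=\kappa^*cl\,\langle M,\Ob(E)\rangle=\kappa^*cl\,[M]^\vir .$$

Suppose that the stabilizers are trivial on $\cM$. The locus of points of $M$ with non-trivial automorphisms is constructible, and it does not meet the open set $\kappa(\cM)$. So its Zariski closure does not meet $\kappa(\cM)$ either. After removing this closure $M$ is an algebraic space, and all arguments hold over $\Z$. \qed

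\begin{re} The theorem shows that $[\cM]^\vir$ does not depend on the Sobolev index $k\gg0$. Moreover, $\kappa$ identifies the two universal pairs topologically, hence also the tautological cohomology classes. So whenever the whole moduli space of vortices is compact, consists of irreducible points and is of Fredholm type, the gauge theoretical invariants are the evaluations of these classes on the algebraic virtual class. On curves this applies to the twisted gauge theoretical Gromov-Witten invariants of [OT1], [OT3].
\end{re}

\begin{re} Let $F$ be a point, $\hat K={\rm U}(r)$ and $K={\rm SU}(r)$. Then $\HH^j=H^j(Y,\mathcal End_0)$. The theorem applies to the moduli spaces of irreducible projectively anti-self-dual connections on every projective surface, and of irreducible Hermite-Einstein connections on every projective threefold with trivial canonical bundle.
\end{re}

\subsection{Toric orbifolds}

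Consider the toric vortex problem of [OT2], with the stability parameter in the open cone of a complete simplicial fan. By Theorems 3.6 and 4.6 of [OT2], the moduli space is the analytification of a stack $M$ of stable systems of line bundles $\mathcal L_j$ with sections. For divisors $D_j$ of large degree, $M$ is the zero locus of the evaluation section ${\rm ev}$ of the bundle $\bigoplus_j\pi_*(\mathcal L_j(D_j)|_{D_j})$ over a smooth stack $T$. The stack $T$ parametrizes stable systems of the line bundles $\mathcal L_j(D_j)$.

\begin{co} The virtual class of $(T,{\rm ev})$ equals $[M]^\vir$ in $A_*(M)_\Q$, for every choice of the $D_j$. Its cycle class is the gauge theoretical class, whether or not the toric quotient is smooth.
\end{co}

\pf Let $\cC_D$ be the universal complex for $T$. On $M_\red\times Y$ there is an exact sequence
$$0\to\cC\to\cC_D\to\bigoplus_j\mathcal L_j(D_j)|_{D_j}[-1]\to0 .$$
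We have $R^1\pi_*\cC_D=T_T|_{M_\red}$, and $R^2\pi_*\cC_D=0$ because the bundles $\mathcal L_j(D_j)$ have no first cohomology. Hence $\coker(d\,{\rm ev})=R^2\pi_*\cC$. The two obstruction theories have the same obstruction sheaf, so Proposition \ref{alg} and Theorem \ref{B} apply. \qed

\subsection{Seiberg-Witten moduli spaces}

Let $Y$ be a smooth projective surface with a K\"ahler metric, and let $L$ be a Hermitian line bundle of Chern class $c$. Twist the canonical ${\rm Spin}^c$-structure by $L$. Let $\mathcal W$ be the Seiberg-Witten moduli space for a perturbation by a closed real $(1,1)$-form $\beta$ with
$$(2c-c_1(K_Y)-[\beta])\cdot[\omega]<0 .$$
The Kobayashi-Hitchin correspondence identifies $\mathcal W$ with the Hilbert scheme ${\rm Hilb}^c_Y$ of effective divisors of class $c$. The latter has a perfect obstruction theory with obstruction sheaf $R^1\pi_*\cO_{\mathbb D}(\mathbb D)$, where $\mathbb D$ is the universal divisor [DKO]. The following statement is the second conjecture in the introduction of [DKO].

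\begin{co} With the complex orientation, Brussee's class $[\mathcal W]^\vir$ is the image of $[{\rm Hilb}^c_Y]^\vir$ in $H_*({\rm Hilb}^c_Y,\Z)$.
\end{co}

\pf Take $K=\hat K=S^1$ and $F=\C$. The operator $D^2(u,v)=\dbar_Av-u\varphi$ is defined on the whole configuration space, is equivariant, and satisfies $D^2s=0$. The Seiberg-Witten equations have an additional unknown $\eta\in A^{0,2}(L)$. For a suitable $\mathfrak t$ and a suitable scaling of the metrics they read
$$m(A,\varphi)+\tfrac i2|\eta|^2=0,\qquad s(A,\varphi)+(D^2)^*\eta=0 .$$
In our chamber every solution has $\eta=0$ and $\varphi\ne0$. So $\mathcal W$ is the vortex moduli space $\cM$, and its stabilizers are trivial.

The operator $D^2(D^2)^*$ is the sum of $\dbar_A\dbar_A^*$ and a positive multiple of $|\varphi|^2$. It is invertible at the solutions, hence near them. So near $\cM$ the map $D^2$ is a bundle epimorphism, and its kernel $\cE$ is an envelope. The section induced by the Seiberg-Witten equations in the quotient bundle is $D^2(D^2)^*\eta$. It is regular, with zero locus $\eta=0$, and on this locus the equations restrict to $(m,s)$.

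Brussee's associativity principle ([Br, Proposition 14], [OT2, Theorem 5.9]) says that passing to the zero locus of a regular quotient section does not change the virtual class. The orientations correspond because $D^2(D^2)^*$ is complex linear. Thus $[\mathcal W]^\vir=[\cM]^\vir$.

The stack of line bundles of class $c$ with a non-zero section is ${\rm Hilb}^c_Y$, and on it $\cC\simeq\cO_{\mathbb D}(\mathbb D)[-1]$. So $E$ and the obstruction theory of [DKO] have the same obstruction sheaf on the reduced scheme. The claim follows from Proposition \ref{alg} and Theorem \ref{B}. \qed

\end{document}
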